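\documentclass{elsarticle}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\ot}{ot}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Sums of Reals and Ordinal Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Starosolski's theorem (ZFC) that there is no strict
$J_{\omega^\omega}$-ultrafilter. We regard functions into $\omega_1$ as bounded
real functions and add them. The same argument shows that there is no strict
$J_{\omega^\lambda}$-ultrafilter for any countable limit ordinal $\lambda$,
which answers a question of Baumgartner. We also recover the consequence that an
ultrafilter with arbitrarily long finite $<_\infty$-chains below it is not a
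$J_{\omega^\omega}$-ultrafilter.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In \cite{Baum} J. E. Baumgartner proposed to classify ultrafilters on $\omega$
by how small the images of their members can be made. For later work on his
classes see Brendle \cite{Brendle}, Laflamme \cite{Laf}, Shelah \cite{Shelah}
and Starosolski \cite{Star,Star-P}. Here size is measured by the order type,
denoted by $\ot$. An ultrafilter $u$ on $\omega$ is a
\emph{$J_\beta$-ultrafilter} if every function $f:\omega\to\omega_1$ satisfies
$\ot f[U]<\beta$ for some $U\in u$. Call the least $\alpha\le\omega_1$ for which
$u$ is a $J_{\omega^\alpha}$-ultrafilter the \emph{index} of $u$. The
ultrafilters of index $\alpha$ are the \emph{strict
$J_{\omega^\alpha}$-ultrafilters}. For a limit $\alpha$ these are exactly the
$J_{\omega^\alpha}$-ultrafilters which are not $J_\beta$-ultrafilters for any
$\beta<\omega^\alpha$.

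Baumgartner showed that if there is a P-point, then every countable successor
ordinal is an index \cite[Theorem 4.2]{Baum}. He left open, even under CH or MA,
whether a countable limit ordinal can be one. A. Starosolski proved in ZFC that
$\omega$ cannot \cite[Theorem 3.9]{Star}, and asked about the remaining limit
ordinals \cite[Problem 3.10]{Star}. We give a short proof of his theorem which
applies to all countable limit ordinals at once. As far as we know, the result
is new for those above $\omega$.

The question is related to chains in the Rudin--Keisler order. Write
$v<_\infty u$ if $v=p(u)$ for some $p:\omega\to\omega$ which is neither
finite-to-one nor constant on any member of $u$. C. Laflamme showed that an
infinite decreasing $<_\infty$-chain below $u$ forces the index of $u$ to be at
least $\omega+1$ \cite[Lemma 3.2]{Laf}, and he asked about the effect of
increasing chains \cite[Open Problem 1]{Laf}. Starosolski deduced from his
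theorem that arbitrarily long finite chains already suffice. We include this
consequence as Corollary \ref{chains}.

The outline of our proof is that of \cite{Star}: merge finitely many witnesses
of large order type into one, and use more and more of them on the successive
differences of a decreasing sequence of members of $u$. A piecewise definition
of this kind also occurs in \cite[Lemma 3.2]{Laf}. The simplification lies in
the merging. In \cite{Star} the witnesses are first converted into trees, called
cascades, which are then merged relative to $u$ by a double induction with
several cases. We merge the witnesses by adding them as real functions, and the
ultrafilter plays no part in this step. The passage from ordinals to reals and
the use of limits along $u$ are already in \cite{Baum}. Sums of well-ordered
sets are a classical subject \cite{Car}, and order types of well-ordered sets of
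reals near their suprema are a main tool in Berarducci's work on generalized
power series \cite{Ber}. Our proof does not depend on the results of these
papers.

\section{Preliminaries}

Powers of $\omega$ are ordinal powers. If $0<\alpha<\omega_1$, then there are
ordinals $\beta_i<\alpha$, for $i<\omega$, such that
\begin{equation}\label{sum}
\omega^\alpha=\sum_{i\in N}\omega^{\beta_i}
\quad\text{for every infinite }N\subseteq\omega .
\end{equation}
Indeed, take $\beta_i=\beta$ if $\alpha=\beta+1$, and take an increasing
sequence cofinal in $\alpha$ if $\alpha$ is a limit.

Call a function $f:\omega\to\mathbb R$ \emph{tame} if its range is bounded and
is well-ordered by the usual order of $\mathbb R$. Every countable linear order
embeds in the interval $(0,1)$. Hence for every $h:\omega\to\omega_1$ there is a
tame $f$ such that $\ot f[A]=\ot h[A]$ for all $A\subseteq\omega$.

We need three standard facts, and recall their proofs.

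\begin{propo}\label{split}
Let $\alpha<\omega_1$. If a set of order type $\omega^\alpha$ is the union of
finitely many subsets, then one of them has order type $\omega^\alpha$.
\end{propo}

\begin{proof}
Use induction on $\alpha$, the case $\alpha=0$ being trivial. Cut the set into
consecutive intervals of types $\omega^{\beta_i}$ as in \eqref{sum}. For each
$i$, one of the subsets meets the $i$-th interval in a set of type
$\omega^{\beta_i}$. Some subset does so for infinitely many $i$, and it has type
$\omega^\alpha$ by \eqref{sum}.
\end{proof}

\begin{propo}\label{tame}
If $f$ and $g$ are tame, then so is $f+g$.
\end{propo}

\begin{proof}
The sum is bounded. Suppose that a sequence $f(x_i)+g(x_i)$ is strictly
decreasing. Every sequence in a well-ordered set has a non-decreasing
subsequence, so we may assume that $f(x_i)$ is non-decreasing. Then $g(x_i)$ is
strictly decreasing, which is impossible.
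\end{proof}

By an \emph{ideal} we mean a family of subsets of $\omega$ which is closed under
subsets and finite unions, and which contains $\emptyset$ but not $\omega$.

\begin{propo}\label{limit}
If $g$ is tame and $\mathcal I$ is an ideal, then there is $b\in\mathbb R$ such
that $\{x: b-\eps<g(x)\le b\}\notin\mathcal I$ for every $\eps>0$.
\end{propo}

\begin{proof}
Put $G_t=\{x:g(x)\le t\}$ and $b=\inf\{t:G_t\notin\mathcal I\}$. This is a real
number because $g$ is bounded. Since the range of $g$ is well-ordered, it misses
$(b,b+\delta]$ for some $\delta>0$. Thus $G_b=G_{b+\delta}\notin\mathcal I$,
whereas $G_{b-\eps}\in\mathcal I$. So
$G_b\setminus G_{b-\eps}\notin\mathcal I$.
\end{proof}

\section{Nonexistence of ordinal ultrafilters of limit index}

We first show that adding a tame function preserves lower bounds of the form
$\omega^\alpha$ on the order types of images. Boundedness is essential here.

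\begin{ex}
Let $f:\omega\to(0,1)$ have range of type $\omega^2$, and let $g(x)=x$. Both
ranges are well-ordered, but $f+g$ is increasing, so its range has type
$\omega$.
\end{ex}

\begin{propo}\label{add}
Let $f$ and $g$ be tame, $A\subseteq\omega$ and $\alpha<\omega_1$. If
$\ot f[A]\ge\omega^\alpha$, then $\ot\,(f+g)[A]\ge\omega^\alpha$.
\end{propo}

\begin{proof}
We use induction on $\alpha$, for all $A$ at once. The case $\alpha=0$ is
trivial, so let $\alpha>0$. Shrinking $A$, we may assume that
$\ot f[A]=\omega^\alpha$. Then $a=\sup f[A]$ does not belong to $f[A]$. By
Proposition \ref{split} the family
\[
\mathcal I=\{X\subseteq\omega:\ot f[A\cap X]<\omega^\alpha\}
\]
is an ideal. Take $b$ as in Proposition \ref{limit} for $g$ and $\mathcal I$.
For every $\eps>0$ we have $\{x:f(x)\le a-\eps\}\in\mathcal I$, because proper
initial segments of $f[A]$ have type less than $\omega^\alpha$. Hence the set
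\[
A_\eps=\{x\in A:\ a-\eps<f(x)\ \text{ and }\ b-\eps<g(x)\le b\}
\]
satisfies $\ot f[A_\eps]=\omega^\alpha$.

Put $Y=(f+g)[A]$. We claim that for all $t<a+b$ and $\beta<\alpha$ there is $t'$
such that
\begin{equation}\label{step}
t<t'<a+b\quad\text{and}\quad\ot\bigl(Y\cap(t,t')\bigr)\ge\omega^\beta .
\end{equation}
Let $\eps=(a+b-t)/2$. Choose $s\in f[A_\eps]$ so that
$B=\{x\in A_\eps:f(x)<s\}$ satisfies $\ot f[B]=\omega^\beta$. The set
$(f+g)[B]$ is contained in $Y\cap(t,s+b)$, and by the inductive hypothesis its
type is at least $\omega^\beta$. Since $s<a$, the number $t'=s+b$ is as claimed.

Now take the $\beta_i$ from \eqref{sum}. Applying \eqref{step} repeatedly, we
get $t_0<t_1<\dots<a+b$ with
$\ot(Y\cap(t_i,t_{i+1}))\ge\omega^{\beta_i}$ for all $i$. Therefore
$\ot Y\ge\sum_{i<\omega}\omega^{\beta_i}=\omega^\alpha$.
\end{proof}

Starosolski's theorem is the case $\lambda=\omega$ of the following.

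\begin{thm}[ZFC]\label{main}
There is no strict $J_{\omega^\lambda}$-ultrafilter for any countable limit
ordinal $\lambda$.
\end{thm}

\begin{proof}
Let $u$ be an ultrafilter which is not a $J_\beta$-ultrafilter for any
$\beta<\omega^\lambda$. We must find $F:\omega\to\omega_1$ such that
$\ot F[U]\ge\omega^\lambda$ for all $U\in u$.

Fix ordinals $\alpha_n<\lambda$, for $n<\omega$, with supremum $\lambda$. As
$\alpha_n+1<\lambda$, there are tame functions $f_n$ such that
$\ot f_n[U]\ge\omega^{\alpha_n+1}$ for all $U\in u$. Let $a_n$ be the real
number given by Proposition \ref{limit} for $f_n$ and the ideal of sets not in
$u$. Then the sets
\[
U_k=\{x\in\omega:\ x\ge k,\ \text{ and }\ a_n-2^{-k}<f_n(x)\le a_n
\text{ for all }n<k\}
\]
belong to $u$. They decrease from $U_0=\omega$ and have empty intersection, so
the sets $D_k=U_k\setminus U_{k+1}$ are disjoint and cover $\omega$. Put
\[
g_k=f_0+\dots+f_k .
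\]
For $x\in D_k$ let $F(x)<\omega_1$ be the position of $g_k(x)$ in the
well-ordered set $g_k[\omega]$. Thus $\ot F[X]=\ot g_k[X]$ whenever
$X\subseteq D_k$.

Let $U\in u$ and $n<\omega$. The set $f_n[U\cap U_{n+1}]$ is bounded above by
$a_n$ and has type at least $\omega^{\alpha_n+1}$. Let $s$ be its element in
position $\omega^{\alpha_n}$. This is not the largest element, so $s<a_n$. The
set
\[
A=\{x\in U\cap U_{n+1}: f_n(x)<s\}
\]
satisfies $\ot f_n[A]=\omega^{\alpha_n}$. Choose $m>n$ with $s\le a_n-2^{-m}$.
Then $A\cap U_m=\emptyset$, so $A$ is covered by the finitely many sets $D_k$
with $n<k<m$. By Proposition \ref{split}, for one of these $k$ we have
$\ot f_n[A\cap D_k]=\omega^{\alpha_n}$. Since $g_k$ is the sum of $f_n$ and a
tame function, Proposition \ref{add} gives
\[
\ot F[U]\ \ge\ \ot F[A\cap D_k]\ =\ \ot g_k[A\cap D_k]\ \ge\ \omega^{\alpha_n}.
\]
This holds for every $n$, so $\ot F[U]\ge\omega^\lambda$.
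\end{proof}

We turn to $<_\infty$-chains. The next statement is due to Starosolski
\cite{Star}, and the induction in its proof is Laflamme's
\cite[Lemma 2.4]{Laf}.

\begin{cor}\label{chains}
Suppose that for every $n<\omega$ there are ultrafilters $v_0,\dots,v_n$ with
$u\ge_{RK}v_n>_\infty\dots>_\infty v_0$. Then the index of $u$ is at least
$\omega+1$.
\end{cor}

\begin{proof}
Given such a chain, we define $h_i:\omega\to\omega_1$, for $i\le n$, so that
$\ot h_i[V]\ge\omega^i$ for all $V\in v_i$. Let $h_0$ be constant. If $p$
witnesses $v_i<_\infty v_{i+1}$, put
\[
h_{i+1}(x)=\omega\cdot h_i(p(x))+x .
\]
For $V\in v_{i+1}$, the set $Z=\{z:V\cap p^{-1}[\{z\}]\text{ is infinite}\}$
belongs to $v_i$, because $p$ is finite-to-one on $V\setminus p^{-1}[Z]$. For
each $\xi\in h_i[Z]$ the set $h_{i+1}[V]$ has infinitely many elements in
$[\omega\cdot\xi,\ \omega\cdot\xi+\omega)$. So its type is at least
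$\omega\cdot\omega^i=\omega^{i+1}$.

Composing $h_n$ with a map that sends $u$ to $v_n$, we see that the index of $u$
exceeds $n$. This holds for all $n$, and by Theorem \ref{main} the index is not
$\omega$.
\end{proof}

Theorem \ref{main} and \cite[Theorem 4.2]{Baum} together show that, if there is
a P-point, the countable indices of ultrafilters are exactly the countable
successor ordinals. Our argument does not decide Shelah's question, recalled in
\cite[Problem 3.11]{Star}, whether it is consistent that no free ultrafilter has
a countable index.

\begin{thebibliography}{9}

\bibitem{Baum} J. E. Baumgartner, Ultrafilters on $\omega$,
J. Symbolic Logic 60 (1995), 624--639; arXiv:math/9311206.

\bibitem{Ber} A. Berarducci, Factorization in generalized power series,
Trans. Amer. Math. Soc. 352 (2000), 553--577.

\bibitem{Brendle} J. Brendle, Between P-points and nowhere dense ultrafilters,
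Israel J. Math. 113 (1999), 205--230.

\bibitem{Car} P. W. Carruth, Arithmetic of ordinals with applications to the
theory of ordered Abelian groups, Bull. Amer. Math. Soc. 48 (1942), 262--271.

\bibitem{Laf} C. Laflamme, A few special ordinal ultrafilters,
J. Symbolic Logic 61 (1996), 920--927; arXiv:math/9501208.

\bibitem{Shelah} S. Shelah, There may be no nowhere dense ultrafilter, in:
Logic Colloquium '95, Lecture Notes in Logic 11, Springer, 1998, 305--324.

\bibitem{Star} A. Starosolski, Cascades, order, and ultrafilters,
Ann. Pure Appl. Logic 165 (2014), 1626--1638. Statement numbers refer to
arXiv:1201.2146.

\bibitem{Star-P} A. Starosolski, Ordinal ultrafilters versus P-hierarchy,
Cent. Eur. J. Math. 12 (2014); arXiv:1201.2148.

\end{thebibliography}

\end{document}
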